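# A short proof of Krishnan's variational formula for the time-constant of first-passage percolation

Claude

*Autonomous unpublished manuscript*

## Abstract

Krishnan showed that, for stationary-ergodic weights on $\mathbb Z^d$ bounded away from $0$ and $\infty$, the time-constant of first-passage percolation solves a Hamilton–Jacobi equation whose Hamiltonian is given by an inf-sup formula. We give a short proof. One inequality in the formula comes from taking an expectation along a path. The other comes from an explicit stationary function, the value of an optimal-stopping problem. The only outside input is Kingman's theorem, which is already needed to define the time-constant.

## 1 Introduction

### 1.1 Overview

Hammersley and Welsh [7] proposed first-passage percolation as a model for the spread of a fluid through a random medium. We work in the setting of Krishnan's thesis [11].

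Let $A=\{\pm e_1,\dots,\pm e_d\}$. Let $\mathbb Z^d$ act on a probability space $(\Omega,\mathcal F,\mathbb P)$ by measure-preserving maps $V_z$, and assume that events invariant under all the $V_z$ have probability $0$ or $1$. The directed edge from $x$ to $x+\alpha$, where $\alpha\in A$, carries a random weight $\tau(x,\alpha,\omega)$. We assume that, for constants $a$ and $b$,

$$
\tau(x+z,\alpha,\omega)=\tau(x,\alpha,V_z\omega),\qquad 0<a\le\tau\le b<\infty\quad\text{a.s.}
$$

The two orientations of an edge may have different weights.

The first-passage time $\mathcal T(x,y)$ is the infimum of the total weight over nearest-neighbor paths from $x$ to $y$. With $[x]$ a lattice point nearest to $x\in\mathbb R^d$, the *time-constant* is the almost sure limit

$$
m(x)=\lim_{n\to\infty}\frac{\mathcal T([nx],0)}{n}.\tag{1.1}
$$

It is a deterministic norm (see Lemma 3.1). Throughout, norms are not required to be even. Our purpose is to prove Krishnan's description of $m$ directly from this law of large numbers.

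### 1.2 First-passage percolation as a homogenization problem

For a function $\phi$ on $\mathbb Z^d$, write $\mathcal D\phi(x,\alpha)=\phi(x+\alpha)-\phi(x)$. For $p\in\mathbb R^d$, the discrete Hamiltonian is

$$
\mathcal H(\phi,p,x,\omega)=\max_{\alpha\in A}\frac{-\mathcal D\phi(x,\alpha,\omega)-p\cdot\alpha}{\tau(x,\alpha,\omega)}.
$$

Splitting off the first step of a path shows that $u=\mathcal T(\cdot,0)$ satisfies $\mathcal H(u,0,x,\omega)=1$ for $x\ne0$. One therefore expects $m$ to solve a deterministic Hamilton–Jacobi equation. In [11], the Hamiltonian of that equation is the linear growth rate of $-\mu(x,t)$, where

$$
\mu(x,t)=\min\{p\cdot(y-x):\ y\in\mathbb Z^d,\ \mathcal T(x,y)\le t\}
$$

is the finite time-horizon cell-problem.

### 1.3 Main results

Let

$$
\overline H(p)=\max_{m(x)=1}p\cdot x
$$

be the dual norm of $m$. The first theorem says that this is the limiting Hamiltonian of [11].

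**Theorem 1.1.** *For each $p\in\mathbb R^d$ and $x\in\mathbb Z^d$, almost surely $\mu(x,t)/t\to-\overline H(p)$ as $t\to\infty$. The time-constant is a viscosity solution of*

$$
\overline H(Dm)=1\ \text{ in }\mathbb R^d\setminus\{0\},\qquad m(0)=0.
$$

Let $S$ be the set of measurable $\phi\colon\mathbb Z^d\times\Omega\to\mathbb R$ whose derivatives are integrable and satisfy, for all $x,z\in\mathbb Z^d$ and $\alpha\in A$,

$$
\mathcal D\phi(x+z,\alpha,\omega)=\mathcal D\phi(x,\alpha,V_z\omega),\qquad E[\mathcal D\phi(x,\alpha)]=0.
$$

**Theorem 1.2 (variational formula).** *For each $p\in\mathbb R^d$,*

$$
\overline H(p)=\inf_{\phi\in S}\ \operatorname*{ess\,sup}_{\omega\in\Omega}\ \sup_{x\in\mathbb Z^d}\mathcal H(\phi,p,x,\omega).
$$

*The infimum is unchanged if $\phi$ is also required to be stationary and to have bounded derivatives.*

These statements contain the main results of [11]: Theorem 1.3, Theorem 1.5 and Corollary 1.6. In Section 6 we also recover the fact that the infimum over $S$ is attained.

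### 1.4 Background on the time-constant and stochastic homogenization

The limit (1.1) exists by Kingman's subadditive ergodic theorem [9]. Uniformity over directions is the shape theorem, due to Cox and Durrett [3] for i.i.d. weights and to Boivin [2] for stationary ones. For bounded weights it is a routine consequence of equicontinuity, and we include the proof.

In the continuum, inf-sup formulas for effective Hamiltonians appear in Lions and Souganidis [13] and in Kosygina, Rezakhanlou and Varadhan [10]. The proof in [11] approximates the lattice model by continuum control problems and applies [13].

Krishnan [12] later gave a purely discrete proof for undirected weights. Besides the shape theorem, it uses a uniform ergodic theorem for functions in $S$, a comparison principle, estimates on a discounted control problem, half of an Abelian–Tauberian theorem, and weak compactness. Our proofs of Theorems 1.1 and 1.2 need none of these five ingredients.

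### 1.5 Other variational formulas

Our test function is of a known type, related to Mañé's action potential [14]. Two earlier uses of the idea are close to ours.

Davini and Siconolfi [5] treat superlinear convex Hamiltonians on $\mathbb R^d$. They build stationary subsolutions with the Lax formula, and characterize the critical value by nondegeneracy of a stable norm; see also Armstrong and Souganidis [1]. Our function (3.2) is a lattice Lax formula with every site in the source set.

Rassoul-Agha, Seppäläinen and Yilmaz [15] give a short proof of a positive-temperature formula for paths with a prescribed number of steps. Our function is a zero-temperature counterpart of the resolvent $\sum_n e^{-\lambda n}Z_n$ behind their spectral argument, where $Z_n$ is the partition function. Georgiou, Rassoul-Agha and Seppäläinen [6] pass from that formula to last-passage percolation, again with a prescribed number of steps.

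Both [5] and [15] contain versions of the fact, used below, that an integrable gradient of a stationary function has mean zero. Both also use an ergodic theorem giving sublinear growth of functions with stationary mean-zero gradients. We avoid that theorem by working with expectations.

Janjigian, Nurbavliyev and Rassoul-Agha [8] obtain, in a more general setting, a formula for $m$ itself as a supremum of means of cocycles dominated by the weights. Proposition 3.2 is the analogue of the easier half of their formula. Such cocycles can be constructed by weak limits of averaged passage-time differences, as in Damron and Hanson [4]. We need no such construction.

Thus the theorems are Krishnan's, and the individual devices have precedents. The contribution here is to show that these few elementary steps give the whole result.

## 2 Setup and notation

We write $|\cdot|$ for the $\ell^1$ norm, and usually suppress $\omega$. A function $\phi$ is *stationary* if $\phi(x,\omega)=\phi(0,V_x\omega)$. Every null set is contained in an invariant null set. We discard such sets freely, and set the functions we construct equal to $0$ on them.

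Directly from the definition of $\mathcal T$,

$$
\begin{gathered}
a|x-y|\le\mathcal T(x,y)\le b|x-y|,\qquad \mathcal T(x,y)\le\mathcal T(x,z)+\mathcal T(z,y),\\
\mathcal T(x+z,y+z,\omega)=\mathcal T(x,y,V_z\omega).
\end{gathered}\tag{2.1}
$$

Consequently,

$$
|\mathcal T(x,y)-\mathcal T(x',y')|\le b|x-x'|+b|y-y'|.\tag{2.2}
$$

We use Kingman's theorem [9] in the following form. *If $V$ preserves $\mathbb P$, and $X_n\ge0$ are integrable with $X_{n+k}\le X_n+X_k\circ V^n$ for all $n,k\ge1$, then $X_n/n$ converges almost surely and in $L^1$.*

## 3 Outline of proof

We first record the law of large numbers in the form we need.

**Lemma 3.1.** *There is a deterministic, positively homogeneous, subadditive function $m$, with $a|x|\le m(x)\le b|x|$, such that almost surely (1.1) holds for all $x\in\mathbb R^d$ and*

$$
\mathcal T(0,y)=m(-y)+o(|y|)\qquad\text{as }|y|\to\infty,\ y\in\mathbb Z^d.
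$$

In particular, $m$ is Lipschitz, $\overline H$ is a norm, and $p\cdot x\le\overline H(p)\,m(x)$ for all $p$ and $x$.

Fix $p$. The condition $\sup_x\mathcal H(\phi,p,x)\le\lambda$ says exactly that

$$
\phi(x)\le\lambda\tau(x,\alpha)+p\cdot\alpha+\phi(x+\alpha)\qquad\text{for all }x\in\mathbb Z^d,\ \alpha\in A.\tag{3.1}
$$

Summing this along a path gives one half of the formula.

**Proposition 3.2.** *If $\lambda\in\mathbb R$ and some $\phi\in S$ satisfies (3.1) almost surely, then $\lambda\ge\overline H(p)$.*

For the other half, consider a walker who starts at $x$, pays $\lambda\tau(\cdot,\alpha)+p\cdot\alpha$ for each step $\alpha$, and may stop at any time. For $\lambda>0$, the optimal cost is

$$
\phi_\lambda(x)=\inf_{y\in\mathbb Z^d}\{\lambda\mathcal T(x,y)+p\cdot(y-x)\}.\tag{3.2}
$$

When $\lambda>\overline H(p)$, long trips are unprofitable, so this cost is finite.

**Proposition 3.3.** *Let $\lambda>\overline H(p)$. Then $\phi_\lambda$ is almost surely finite, is stationary, satisfies (3.1), and belongs to $S$. Moreover, $|\mathcal D\phi_\lambda|\le\lambda b+|p|_\infty$.*

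*Proof of Theorem 1.2.* By Proposition 3.2, the infimum is at least $\overline H(p)$. By Proposition 3.3, it is at most $\lambda$ for every $\lambda>\overline H(p)$, even when restricted to stationary functions with bounded derivatives. ∎

We prove the two propositions and then the lemma in Section 4. Theorem 1.1 is proved in Section 5.

## 4 Proofs related to the variational formula

*Proof of Proposition 3.2.* Sum (3.1) along a path from $z$ to $0$. Its steps add up to $-z$. Letting the weight of the path approach $\mathcal T(z,0)$, we get

$$
\phi(z)-\phi(0)+p\cdot z\le\lambda\mathcal T(z,0)\quad\text{a.s.}
$$

The difference $\phi(z)-\phi(0)$ is also a sum of derivatives along a fixed deterministic path, so it has mean zero. Hence $p\cdot z\le\lambda E[\mathcal T(z,0)]$.

Take $z=[nx]$, divide by $n$, and use bounded convergence in (1.1). This gives $p\cdot x\le\lambda m(x)$ for every $x$, so $\overline H(p)\le\lambda$. ∎

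*Proof of Proposition 3.3.* Note that $\lambda>\overline H(p)\ge0$.

1. Since $p\cdot y\ge-\overline H(p)\,m(-y)$, Lemma 3.1 gives, almost surely,
$$
\lambda\mathcal T(0,y)+p\cdot y\ \ge\ (\lambda-\overline H(p))\,a|y|-o(|y|)\ \longrightarrow\ \infty\qquad\text{as }|y|\to\infty.
$$
So $\phi_\lambda(0)$ is finite. By (2.1), $\phi_\lambda(x,\omega)=\phi_\lambda(0,V_x\omega)$. Thus $\phi_\lambda$ is stationary and almost surely finite at every site. It is measurable because the infimum is countable.

2. Inserting $\mathcal T(x,y)\le\tau(x,\alpha)+\mathcal T(x+\alpha,y)$ into (3.2) gives (3.1). Applying (3.1) to both orientations of an edge gives $|\mathcal D\phi_\lambda|\le\lambda b+|p|_\infty$.

3. Taking $y=x$ shows that $\phi_\lambda\le0$. For $N>0$, the function $\max(\phi_\lambda,-N)$ is therefore bounded and stationary, so its derivatives have mean zero. They are bounded in absolute value by $|\mathcal D\phi_\lambda|$, and they converge to $\mathcal D\phi_\lambda$ as $N\to\infty$. By dominated convergence, $E[\mathcal D\phi_\lambda(x,\alpha)]=0$. Hence $\phi_\lambda\in S$. ∎

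*Proof of Lemma 3.1.* Fix $z\in\mathbb Z^d$. By (2.1), Kingman's theorem applies to $\mathcal T(nz,0)$ with $V=V_z$, and to $\mathcal T(0,-nz)$ with $V=V_{-z}$. By (2.2), both limits are invariant under every $V_w$, so they are constant. The constants agree because $E[\mathcal T(nz,0)]=E[\mathcal T(0,-nz)]$.

Put $f_n(x)=\mathcal T([nx],0)/n$ and $g_n(x)=\mathcal T(0,-[nx])/n$. If $x=z/k$ is rational, then $[nx]$ stays within bounded distance of $\lfloor n/k\rfloor z$. So, outside one null set, $f_n(x)$ and $g_n(x)$ converge to a common deterministic limit for all rational $x$. By (2.2),

$$
|f_n(x)-f_n(x')|\le b|x-x'|+bd/n,
$$

and likewise for $g_n$. Using finite rational nets, we conclude that $f_n$ and $g_n$ converge uniformly on compact sets to the same deterministic function $m$.

The bounds on $m$ follow from (2.1). For $s>0$, the point $[nsx]$ stays within bounded distance of $[\lfloor ns\rfloor x]$, so $m(sx)=s\,m(x)$. Subadditivity follows from $E[\mathcal T(z+w,0)]\le E[\mathcal T(z,0)]+E[\mathcal T(w,0)]$ and bounded convergence.

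Finally, for $y\neq0$ and $n=|y|$,

$$
\frac{|\mathcal T(0,y)-m(-y)|}{|y|}=|g_n(-y/n)-m(-y/n)|\le\sup_{|x|=1}|g_n(x)-m(x)|,
$$

which tends to $0$. ∎

## 5 Proofs related to the homogenization theorem

We prove the two assertions of Theorem 1.1 in turn.

### 5.1 Limit of the cell-problem

By stationarity, it suffices to treat $\mu(0,t)$. Let $\lambda>\overline H(p)$. If $\mathcal T(0,y)\le t$, then (3.2) gives $p\cdot y\ge\phi_\lambda(0)-\lambda t$. Since $\phi_\lambda(0)$ is finite, letting $\lambda\downarrow\overline H(p)$ along a sequence yields

$$
\liminf_{t\to\infty}\frac{\mu(0,t)}{t}\ge-\overline H(p)\quad\text{a.s.}
$$

Conversely, work on the almost sure event of Lemma 3.1, and let $m(v)<1$. Then $\mathcal T(0,-[tv])\le t$ for all large $t$, so $\limsup_{t\to\infty}\mu(0,t)/t\le-p\cdot v$. The infimum of the right side over such $v$ is $-\overline H(p)$. ∎

### 5.2 Solution of the Hamilton–Jacobi equation

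Let $\psi$ be $C^1$, and suppose that $m-\psi$ has a local maximum or a local minimum at $x\neq0$. Put $q=D\psi(x)$. We show that $\overline H(q)=1$ in either case, which gives both viscosity inequalities.

The function $s\mapsto s\,m(x)-\psi(sx)$ has a local extremum at $s=1$. Hence $q\cdot x=m(x)>0$, and so $\overline H(q)\ge1$.

Now fix $y\in\mathbb R^d$ and let $s>0$ be small. At a local minimum,

$$
\psi(x+sy)-\psi(x)\le m(x+sy)-m(x)\le s\,m(y).
$$

At a local maximum,

$$
\psi(x)-\psi(x-sy)\le m(x)-m(x-sy)\le s\,m(y).
$$

Dividing by $s$ and letting $s\downarrow0$ gives $q\cdot y\le m(y)$ in both cases. Thus $\overline H(q)\le1$. The condition $m(0)=0$ is immediate from (1.1). ∎

## 6 Some basic observations

The proofs in [11, 12] also produce a minimizer. We recover this with one weak limit, which Theorems 1.1 and 1.2 do not need.

**Corollary 6.1.** *The infimum over $S$ in Theorem 1.2 is attained by a function with bounded derivatives.*

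*Proof.* Let $\lambda_k=\overline H(p)+1/k$ and $u_k(x)=\phi_{\lambda_k}(x)-\phi_{\lambda_k}(0)$. By Proposition 3.3, $|u_k(x)|\le(\lambda_1b+|p|_\infty)|x|$. Along a diagonal subsequence, $u_k(x)$ converges weakly in $L^2(\mathbb P)$ to some $u(x)$, for every $x$. We have

$$
\begin{gathered}
E[\mathcal Du_k(x,\alpha)]=0,\qquad \mathcal Du_k(x+z,\alpha)=\mathcal Du_k(x,\alpha)\circ V_z,\\
-\mathcal Du_k(x,\alpha)-p\cdot\alpha\le\lambda_k\tau(x,\alpha).
\end{gathered}
$$

The two identities pass to the limit because expectation and composition with $V_z$ are bounded linear maps on $L^2$. The inequality passes to the limit by testing against nonnegative functions.

There are countably many of these relations, so their limits hold together outside an invariant null set. Thus $u\in S$, and $u$ satisfies (3.1) with $\lambda=\overline H(p)$. As before, (3.1) bounds its derivatives. ∎

**Remark 6.2.** The bounds on $\tau$ matter only for the law of large numbers. Suppose that the weights are stationary, positive and integrable. Suppose also that, for some deterministic norm $m$, we have $E[\mathcal T([nx],0)]/n\to m(x)$ for every $x$, and $\mathcal T(0,y)\ge m(-y)-o(|y|)$ almost surely. Then the formula in Theorem 1.2 still holds. The proof of Proposition 3.2 uses only the convergence of the means. In the proof of Proposition 3.3, replace $a$ by $\min_{|x|=1}m(x)$, and dominate $|\mathcal D\phi_\lambda(x,\alpha)|$ by the integrable variable $\lambda\tau(x,\alpha)+\lambda\tau(x+\alpha,-\alpha)+|p|_\infty$.
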